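\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}

\begin{document}

\title[Rational hypergeometric identities by residues]
{A residue proof of the rational hypergeometric identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational beta integral of Sarkissian and Spiridonov and its $W(E_7)$
transformation are proved directly, without hyperbolic or elliptic integrals.
Both follow from a reflection and a half-step shift in a finite sum of residues.
Only one residue has to be computed for the first identity, and none for the second.
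\end{abstract}

\maketitle

Let us attach to $a\in\CC$ and $n\in\frac12\Z$ the pair
$$
\bu=(u,u'),\qquad u=\frac{a+n}{2},\quad u'=\frac{a-n}{2},
$$
as is customary for the gamma function over the complex field \cite{SS2}.
Pairs are added componentwise. Adding a number to a pair changes only
the first component: $\bu+t=(u+t,u')$. For integer $n$ we write the Pochhammer symbol
$(1+\frac{a-n}{2})_{n-1}$ as
\begin{equation}\label{f}
f(\bu)=\frac{\Gamma(u)}{\Gamma(1+u')}=
\begin{cases}
\displaystyle\prod_{r=2-n,\,4-n,\ldots,\,n-2}\frac{a+r}{2}, & n\geq 1,\\[4mm]
\displaystyle\prod_{r=n,\,n+2,\ldots,\,-n}\frac{2}{a+r}, & n\leq 0.
\end{cases}
\end{equation}
This is a rational function of $a$ of degree $n-1$, which is multiplied by
$(-1)^{n-1}$ when $a$ changes sign. It obeys the relations
\begin{equation}\label{rules}
f(\bu+1)=uf(\bu),\qquad f(\bu)f(\brho-\bu)=(-1)^{n-1},\qquad \brho=(1,-1).
\end{equation}

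In \cite{SS1}, Sarkissian and Spiridonov found an evaluation formula and a symmetry
transformation for sums of integrals of products of these functions.
They obtained them as a singular limit of hyperbolic integral identities, which are in turn
limits \cite{R1} of the elliptic beta integral \cite{S1} and of its $W(E_7)$
transformation \cite{S2}. The multivariable formulas of \cite{SS2} come from the same limit.
At the elliptic level, the usual route is a telescoping difference equation and a
pinching limit for the evaluation \cite{S3}, followed by a double integral
for the transformation; see \cite{CGS} for a recent instance.
In this note we prove both theorems of \cite{SS1} using only \eqref{f}, \eqref{rules}
and the residue theorem. Each theorem is stated at the end of its proof.

Take $m=6$ or $8$ and $\nu=0$ or $\frac12$. Let $\alpha=(\bal_1,\ldots,\bal_m)$
be the set of pairs attached to $(a_k,N_k)$, and let $\bx=(x,x')$ be attached
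to $(y,N)$, where $N_k,N\in\Z+\nu$. For a polynomial $p$ define
\begin{equation}\label{bracket}
\langle p\rangle_\alpha=\frac{1}{2\pi{\rm i}}\sum_{N\in\Z+\nu}\int_{C_N}
x'p(x)\,w_\alpha(\bx)\,dy,\qquad
w_\alpha(\bx)=\prod_{k=1}^m f(\bal_k+\bx)f(\bal_k-\bx).
\end{equation}
The infinite contour $C_N$ has the poles of the factors $f(\bal_k+\bx)$ on its left and
those of the factors $f(\bal_k-\bx)$ on its right. The degree of $w_\alpha$ in $y$
is $2\sum_k(N_k-1)$. Everywhere below, either this degree is $-8$ and $\deg p\leq4$,
or it is $-10$ and $\deg p\leq 6$. Thus the integrands are $O(y^{-3})$, and
the contours can be closed on either side. Left poles require $N\leq -N_k$ for some $k$,
and right poles require $N\geq N_k$ for some $k$. Hence only the terms with
$|N|\leq\max_k(-N_k)$ contribute. Since $4xx'=y^2-N^2$, the sums studied in \cite{SS1} are
\begin{equation}\label{I}
I(\alpha):=\langle x\rangle_\alpha=\frac{1}{8\pi{\rm i}}\sum_{N\in\Z+\nu}\int_{C_N}(y^2-N^2)
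\prod_{k=1}^m\Big(1+\frac{a_k-N_k\pm(y-N)}{2}\Big)_{N_k-1\pm N}dy,
\end{equation}
where the product is taken over both signs.

We call $\alpha$ generic if none of the numbers $2a_j$ and $a_j\pm a_k$, $j\neq k$,
is an integer. It is enough to prove the identities for generic parameters.
Indeed, contours that are admissible at some point remain admissible nearby, so
$I(\alpha)$ is continuous there. The factors $f(\bal_j+\bal_k)$ are finite at such a point,
since otherwise $\bx=-\bal_j$ would be a pole of both $f(\bal_j+\bx)$ and $f(\bal_k-\bx)$.
For generic $\alpha$ all poles are simple, and $\langle p\rangle_\alpha$ is the sum over $N$ of the
residues on the set $\Lambda_\alpha=\bigcup_k(-a_k+\Z)$. It is also minus the sum of the residues on
$-\Lambda_\alpha$.

We shall need three simple facts. First, the substitution $(y,N)\to(-y,-N)$ preserves
$w_\alpha$, exchanges $\Lambda_\alpha$ with $-\Lambda_\alpha$, and changes the signs of
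$x$, $x'$ and $dy$. Comparing the two residue expressions, we get
\begin{equation}\label{odd}
\langle p(x)\rangle_\alpha=-\langle p(-x)\rangle_\alpha ,
\end{equation}
i.e., only the odd part of $p$ matters.

Second, split $\{1,\ldots,m\}$ into two halves $S$ and $T$ of equal size, and put
$\tilde\bal_k=\bal_k+\frac12$ for $k\in S$ and $\tilde\bal_k=\bal_k-\frac12$ for $k\in T$.
The set $\tilde\alpha$ is again generic. With $\tilde\bx=\bx+\frac12$, the first relation
in \eqref{rules} gives
$$
w_\alpha(\bx)\prod_{k\in S}(\alpha_k+x)=w_{\tilde\alpha}(\tilde\bx)\prod_{k\in T}(\tilde\alpha_k-\tilde x).
$$
The change $\bx\to\tilde\bx$ adds $\frac12$ to $y$ and to $N$, keeps $x'$ fixed, and maps
$\Lambda_\alpha$ onto $\Lambda_{\tilde\alpha}$. Making this change and then applying \eqref{odd}, we obtain
\begin{equation}\label{shift}
\Big\langle p(x)\prod_{k\in S}(x+\alpha_k)\Big\rangle_\alpha
=-\Big\langle p(-x-\tfrac12)\prod_{k\in T}(x+\tilde\alpha_k)\Big\rangle_{\tilde\alpha}.
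\end{equation}

Third, the following quartic has no cubic term, and its expansion shows that
\begin{equation}\label{quartic}
(x-b_1-b_2-b_3)\prod_{k=1}^3(x+b_k)
=-x\prod_{1\leq j<k\leq3}(b_j+b_k)+(\text{an even polynomial in } x).
\end{equation}

The use of half-step shifts for evaluating beta integrals is not new. Kalnins and Miller
applied them to the Askey--Wilson integral \cite{KM}, and the next argument is a rational
counterpart of Rains' difference operator proof of \cite[Theorem 6.1]{R2}.
In the present setting no limit is needed to finish it.

Let $m=6$ and $\sum_k\bal_k=\brho$, that is, $\sum_kN_k=2$ and $\sum_ka_k=0$.
We want to show that $I(\alpha)$ equals
$$
R(\alpha)=\prod_{1\leq j<k\leq6}f(\bal_j+\bal_k).
$$
In \eqref{shift} choose $p(x)=x-\sum_{k\in S}\alpha_k$. The balancing condition gives
$-p(-x-\frac12)=x-\sum_{k\in T}\tilde\alpha_k$, so both sides contain a quartic of the
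form \eqref{quartic}. By \eqref{odd},
$$
I(\alpha)\prod_{\substack{j<k\\ j,k\in S}}(\alpha_j+\alpha_k)
=I(\tilde\alpha)\prod_{\substack{j<k\\ j,k\in T}}(\tilde\alpha_j+\tilde\alpha_k).
$$
By \eqref{rules}, the same relation holds for $R$. None of these factors vanishes for generic $\alpha$,
so the ratio $I/R$ is unchanged by the step $\alpha\to\tilde\alpha$.

One such step adds $\frac12$ to any three of the $N_k$ and $-\frac12$ to the others.
Two steps, the first with $S=\{j,l,h\}$ and the second with $T=\{k,l,h\}$,
raise $N_j$ by $1$, lower $N_k$ by $1$ and leave the rest unchanged.
We may therefore assume that $N_1=\cdots=N_5=\frac12$ and $N_6=-\frac12$, which is
the last example in \cite{SS1}. Then only $N=\pm\frac12$ contribute, and they contribute equally
by the substitution $(y,N)\to(-y,-N)$. For $N=\frac12$ we have
$$
xx'w_\alpha(\bx)=\frac{2(y^2-\frac14)}{(a_6+y)((a_6-y)^2-1)}\prod_{k=1}^5\frac{2}{a_k-y}.
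$$
The only left pole is $y=-a_6$, and its residue is
$\frac12\prod_{k=1}^5\frac{2}{a_k+a_6}=\frac12R(\alpha)$. Hence $I=R$, and the
first identity of \cite{SS1} is proved.

\smallskip

{\bf Theorem 1.} Let $\nu\in\{0,\frac12\}$, and let $N_k\in\Z+\nu$ and $a_k\in\CC$ satisfy
$\sum_{k=1}^6N_k=2$ and $\sum_{k=1}^6a_k=0$. Whenever the separating contours $C_N$ exist,
\begin{multline*}
\frac{1}{8\pi{\rm i}}\sum_{N\in\Z+\nu}\int_{C_N}(y^2-N^2)
\prod_{k=1}^6\Big(1+\frac{a_k-N_k\pm(y-N)}{2}\Big)_{N_k-1\pm N}dy\\
=\prod_{1\leq j<k\leq6}\Big(1+\frac{a_j+a_k-N_j-N_k}{2}\Big)_{N_j+N_k-1}.
\end{multline*}

\smallskip

We turn to the transformation. Let $m=8$ and $\sum_k\bal_k=2\brho$, that is,
$\sum_kN_k=4$ and $\sum_ka_k=0$. Fix $S=\{1,2,3,4\}$ and $T=\{5,6,7,8\}$, and
write $j\sim k$ if $j$ and $k$ are distinct elements of the same half. Put
$$
\bxi=\frac12\Big(\brho-\sum_{k\in S}\bal_k\Big),\qquad
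\bla_k=\bal_k+\bxi\quad(k\in S),\qquad \bla_k=\bal_k-\bxi\quad(k\in T).
$$
With $X=\sum_{k\in S}a_k$ and $L=\sum_{k\in S}N_k$, the pair $\bla_k$ is attached to $(s_k,M_k)$, where
\begin{equation}\label{sM}
s_k=a_k\mp\frac X2,\qquad M_k=N_k\pm\Big(1-\frac L2\Big),
\end{equation}
the upper signs being taken for $k\in S$ and the lower ones for $k\in T$. Our aim is to show that
$$
D(\alpha)=I(\alpha)-J(\alpha),\qquad
J(\alpha)=(-1)^L\,I(\lambda)\prod_{j<k,\ j\sim k}f(\bal_j+\bal_k),
$$
vanishes. Until the last step we assume that $X\in\Z$ and that $\alpha$ is generic.
Then $\lambda$ is generic too, and so are all the shifted sets used below.

The main point is that $I$ and $J$ obey the same contiguous relation.
Take a set $\beta$ with $\sum_k\bbe_k=2\brho-1$, and denote by $\beta+e_j$ the balanced set obtained
by adding $1$ to $\bbe_j$. We claim that
\begin{equation}\label{affine}
D(\beta+e_j)=A\beta_j^2+B,\qquad j=1,\ldots,8,
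\end{equation}
where $A$ and $B$ do not depend on $j$. For $I$ this form is immediate from \eqref{rules}:
\begin{equation}\label{contig}
I(\beta+e_j)=\langle x(\beta_j^2-x^2)\rangle_\beta .
\end{equation}

To treat $J$, set $\bet=\frac12(\brho-1-\sum_{k\in S}\bbe_k)$, and let $\bga_k=\bbe_k+\bet$ for $k\in S$ and
$\bga_k=\bbe_k-\bet$ for $k\in T$. For $\alpha=\beta+e_j$ we have $\bxi=\bet$ if $j\in S$ and
$\bxi=\bet+\frac12$ if $j\in T$. Accordingly, $\lambda=\gamma+e_j$ or $\lambda=\tilde\gamma+e_j$.
The value of $L$ is larger by $1$ in the first case than in the second. So, by \eqref{rules},
\begin{equation}\label{J}
J(\beta+e_j)=c\prod_{h\sim j}(\beta_j+\beta_h)\times
\begin{cases} I(\gamma+e_j), & j\in S,\\ -I(\tilde\gamma+e_j), & j\in T,\end{cases}
\end{equation}
with one constant $c$ for all $j$.

Let $j\in S$. We have $\gamma_k=\beta_k+\eta$ on $S$ and $\sum_{k\in S}\beta_k=-2\eta$. Therefore
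$\sum_{k\sim j}\gamma_k=\eta-\beta_j$, and
$$
\big(\beta_j^2-(x-\eta)^2\big)\prod_{k\in S}(x+\gamma_k)
=(\gamma_j^2-x^2)\Big(x-\sum_{k\sim j}\gamma_k\Big)\prod_{k\sim j}(x+\gamma_k).
$$
Moreover, $\gamma_k+\gamma_l=-(\beta_j+\beta_h)$ whenever $S=\{j,k,l,h\}$. By \eqref{quartic}, the odd part of
this polynomial is $x(\gamma_j^2-x^2)\prod_{h\sim j}(\beta_j+\beta_h)$.
Now \eqref{odd}, \eqref{J} and \eqref{contig} with $\gamma$ in place of $\beta$ give
\begin{equation}\label{key}
J(\beta+e_j)=c\,\Big\langle\big(\beta_j^2-(x-\eta)^2\big)\prod_{k\in S}(x+\gamma_k)\Big\rangle_\gamma .
\end{equation}
For $j\in T$, put $\tilde\eta=-\eta-\frac12$. Then $\tilde\gamma_k=\beta_k+\tilde\eta$ on $T$ and
$\sum_{k\in T}\beta_k=-2\tilde\eta$, so the same computation yields
$$
J(\beta+e_j)=-c\,\Big\langle\big(\beta_j^2-(x-\tilde\eta)^2\big)
\prod_{k\in T}(x+\tilde\gamma_k)\Big\rangle_{\tilde\gamma}.
$$
By \eqref{shift}, this is again the right-hand side of \eqref{key}.
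Thus \eqref{key} holds for all eight values of $j$, which proves \eqref{affine}.

It remains to propagate the identity from its trivial case. Call a point $(X,L)\in\Z^2$ good
if $D(\alpha)=0$ for all generic balanced $\alpha$ with these values of $X$ and $L$.

(i) The point $(0,2)$ is good. Here $\bxi=0$ and $\lambda=\alpha$, and each half of the parameters sums
to $\brho$. By \eqref{rules}, the six factors $f(\bal_j+\bal_k)$ coming from $S$ cancel in pairs and leave
$\prod_{k=2}^4(-1)^{N_1+N_k-1}=(-1)^{2\nu+1}$. The factors coming from $T$ leave the same sign, so $J=I$.

(ii) The points $(X,L)$ and $(X-1,L-1)$ are good simultaneously. Indeed, if the sets
$\beta+e_j$ with $j\in S$ lie over the first point, then those with $j\in T$ lie over the second,
and every set over either point arises in this way. Genericity gives
$\beta_1^2\neq\beta_2^2$ and $\beta_5^2\neq\beta_6^2$. Hence the vanishing of $D$ on either
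group forces $A=B=0$ in \eqref{affine}.

(iii) The points $(X,L)$ and $(-X,L)$ are good simultaneously. Change the signs of all $a_k$, and
hence of all $s_k$, together with that of $y$. By the parity of $f$, the kernels $xx'w_\alpha$ and $xx'w_\lambda$
and the product in $J$ are unchanged, since their total degrees $-6$, $-6$ and $0$ are even.
Left poles go to left poles and the residues change sign, so $D$ goes to $-D$.

Applying (ii), (iii) and (ii) to the point $(0,2)$, we find that $(r-t,\,2+r+t)$ is good for all $r,t\in\Z$.
These are all the points with $X\equiv L \pmod 2$. Now fix the $N_k$ and drop the condition $X\in\Z$.
As a finite sum of residues, $D$ is a rational function on the space $\sum_ka_k=0$, regular wherever
$\alpha$ and $\lambda$ are generic. Its numerator vanishes on a dense subset of each of the infinitely many
hyperplanes $X=L+2r$, $r\in\Z$. Consequently $D=0$ identically, which is the second identity of \cite{SS1}.

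\smallskip

{\bf Theorem 2.} Let $\nu\in\{0,\frac12\}$, and let $N_k\in\Z+\nu$ and $a_k\in\CC$ satisfy
$\sum_{k=1}^8N_k=4$ and $\sum_{k=1}^8a_k=0$. Define $s_k$ and $M_k$ by \eqref{sM}, and put
$\mu=\nu$ for even $L$ and $\mu=\frac12-\nu$ for odd $L$. Whenever the separating contours
$C_N$ and $C_M$ exist,
\begin{align*}
&\sum_{N\in\Z+\nu}\int_{C_N}(y^2-N^2)
\prod_{k=1}^8\Big(1+\frac{a_k-N_k\pm(y-N)}{2}\Big)_{N_k-1\pm N}dy\\
&\qquad=(-1)^L\prod_{\substack{1\leq j<k\leq4\\ \text{or }5\leq j<k\leq8}}
\Big(1+\frac{a_j+a_k-N_j-N_k}{2}\Big)_{N_j+N_k-1}\\
&\qquad\qquad\times\sum_{M\in\Z+\mu}\int_{C_M}(y^2-M^2)
\prod_{k=1}^8\Big(1+\frac{s_k-M_k\pm(y-M)}{2}\Big)_{M_k-1\pm M}dy.
\end{align*}

\smallskip

This proof does not use Theorem 1, and it shows that the factor $(-1)^L$ comes from the minus sign
in \eqref{shift}. Formula \eqref{contig} is the rational form of a standard contiguous relation
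for the elliptic $V$-function \cite{S4}. Contiguous relations and induction were used by Guo and Zeng
to prove Bailey's terminating ${}_{10}\phi_9$ transformation \cite{GZ}, and Rains proved integral
transformations by passing from a dense family of special cases to the general one \cite{R2}.
The ingredient that we have not seen elsewhere is the representation \eqref{key}, common to both halves
of the parameters, which takes the place of the double integral.

Only univariate identities have been treated here. It would be natural to look for a similar direct proof
of the rational identities on root systems from \cite{SS2}, with the multivariable difference operators
of \cite{R2} in the role of \eqref{shift}.

\begin{thebibliography}{99}

\bibitem{CGS} \c{S}. \c{C}etin, I. Gahramanov and D. Sa\u{g}lam,
\emph{An elliptic beta integral on $L(r,-1)\times S^1$ and its applications}, arXiv:2612.10671.

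\bibitem{GZ} V. J. W. Guo and J. Zeng,
\emph{Short proofs of summation and transformation formulas for basic hypergeometric series},
J. Math. Anal. Appl. {\bf 327} (2007), 310--325.

\bibitem{KM} E. G. Kalnins and W. Miller, Jr.,
\emph{Symmetry techniques for $q$-series: Askey--Wilson polynomials},
Rocky Mountain J. Math. {\bf 19} (1989), 223--230.

\bibitem{R1} E. M. Rains, \emph{Limits of elliptic hypergeometric integrals},
Ramanujan J. {\bf 18} (2009), 257--306.

\bibitem{R2} E. M. Rains, \emph{Transformations of elliptic hypergeometric integrals},
Ann. of Math. {\bf 171} (2010), 169--243.

\bibitem{SS1} G. A. Sarkissian and V. P. Spiridonov, \emph{Rational hypergeometric identities},
Funct. Anal. Appl. {\bf 55} (2021), 250--255; arXiv:2012.10265.

\bibitem{SS2} G. A. Sarkissian and V. P. Spiridonov,
\emph{Complex and rational hypergeometric functions on root systems}, arXiv:2407.05348.

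\bibitem{S1} V. P. Spiridonov, \emph{On the elliptic beta function},
Russian Math. Surveys {\bf 56} (2001), 185--186.

\bibitem{S2} V. P. Spiridonov, \emph{Theta hypergeometric integrals},
St. Petersburg Math. J. {\bf 15} (2004), 929--967.

\bibitem{S3} V. P. Spiridonov, \emph{Short proofs of the elliptic beta integrals},
Ramanujan J. {\bf 13} (2007), 265--283.

\bibitem{S4} V. P. Spiridonov, \emph{Essays on the theory of elliptic hypergeometric functions},
Russian Math. Surveys {\bf 63} (2008), 405--472.

\end{thebibliography}

\end{document}
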